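\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\medskip}

\def\Div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\R{\mathbb{R}}
\def\bu{\mathbf u}
\def\bw{\mathbf w}
\def\bU{\mathbf U}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bn{\mathbf n}
\def\bv{\mathbf v}
\def\bm{\mathbf m}
\def\mcE{\mathcal E}
\def\mcI{\mathcal I}

\begin{document}

\title[ ]{Nonexistence of Fully Localized Solitary Waves on Sheared Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three dimensional steady Euler flows which approach a depth dependent horizontal current in all horizontal directions. If the disturbance is square integrable, then it vanishes on every horizontal plane where the speed of the current has nonzero vertical derivative. The fluid may be incompressible or barotropic. We deduce that a non-uniform unidirectional current carries no fully localized gravity or gravity-capillary solitary wave of finite energy, provided that no layer of the current moves with the wave. A real analytic current which turns with depth can carry such a wave only if its speed relative to the wave is constant. There is no assumption on the amplitude, the symmetry or the stagnation points of the wave. The proof rests on the transport of Bernoulli's function and the vorticity along streamlines, an identity which makes the energy of the disturbance the same on all neighboring streamlines of a Bernoulli surface, and a continuation from infinity.
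\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{secintro}

A solitary water wave is called fully localized if it decays in every horizontal direction. For irrotational flows, such waves were constructed by Groves and Sun \cite{GS} and by Buffoni, Groves, Sun and Wahl\'en \cite{BGSW} for strong surface tension, and by Buffoni, Groves and Wahl\'en \cite{BGW} for weak surface tension. Craig \cite{Craig} excluded pure gravity waves of elevation. Real currents are sheared, and in two dimensions shear is no obstacle: solitary waves exist for very general vorticity distributions \cite{Hur,GW1,Wheeler}. It is therefore natural to ask whether a sheared current can carry a fully localized wave.

Much less is known about three dimensional waves with vorticity; see the survey \cite{Survey}. Doubly periodic waves were obtained on Beltrami flows by Lokharu, Seth and Wahl\'en \cite{LSW}, and with small vorticity by Seth, Varholm and Wahl\'en \cite{SVW}. Groves and Wahl\'en \cite{GW2} recently found fully localized waves on Beltrami flows. In the negative direction, Wahl\'en \cite{Wahlen} proved that there are no genuinely three dimensional traveling waves when the vorticity is a nonzero constant throughout the fluid; see also \cite{Constantin,CFWW}. Seth, Varholm, Wahl\'en and Weber \cite{SVWW} showed that symmetric doubly periodic waves bifurcating from a non-uniform shear flow are two dimensional to leading order. As far as we know, the question above has remained open for every non-uniform unidirectional current. This includes the linear profile, because the vorticity of a three dimensional disturbance of that profile need not be constant.

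The question is also a Liouville problem for the Euler equations. In the plane, rigidity of shear flows was established by Hamel and Nadirashvili \cite{HN1,HN2}, and exterior domains were treated recently in \cite{ASV}. These results use a stream function, which is not available in space. There, Gavrilov \cite{Gavrilov} found smooth steady flows with compact support.

This paper answers the question in the negative. We use classical transport laws that also underlie the formulation of Chen and Xie \cite{CX} for three dimensional nozzle flows, which continues the work of Alber \cite{Alber}. In that formulation Bernoulli's function and the normal vorticity are prescribed at the entrance, and transport equations determine them everywhere else. A localized wave prescribes both quantities upstream and downstream. We show that these conditions cannot be met unless the disturbance is zero.

Write $x=(x',z)$ with $x'=(x_1,x_2)$. Let $\Omega\subset\R^3$ be an open set whose boundary is empty or of class $C^2$. We study solutions $(\rho,\bu,\Pi)\in C^1(\bar\Omega)$, with $\rho>0$, of
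\begin{equation}\label{Euler}
\Div(\rho\bu)=0,\quad (\bu\cdot\nabla)\bu+\nabla\Pi=0\quad\text{in }\Omega,\qquad
\bu\cdot\bn=0\quad\text{on }\partial\Omega .
\end{equation}
Here $C^1(\bar\Omega)$ means that the first derivatives extend continuously to $\bar\Omega$. For an incompressible fluid, $\rho=1$ and $\Pi=p+gz$, where $p$ is the pressure and $g$ is the gravitational constant. For a barotropic gas with enthalpy $h$, one has $\Pi=h(\rho)+gz$ up to a constant. No relation between $\rho$ and $\Pi$ will be used in Theorem \ref{thm1}.

A \emph{current} on an open interval $\mcI$ is a $C^1$ field $\bU=(U_1(z),U_2(z),0)$, together with a continuous density $\bar\rho(z)>0$. We impose two conditions at infinity, for every compact interval $K\subset\mcI$. First, $\{|x'|\ge R\}\times K\subset\Omega$ for some $R=R(K)$, and
\begin{equation}\label{conv}
|\bu-\bU|+|\curl\bu-\curl\bU|+|\Pi|+|\rho-\bar\rho|\to0\quad\text{as }|x'|\to\infty,
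\end{equation}
uniformly for $z\in K$. No rate is required here. Second, on $\{|x'|\ge R\}\times K$,
\begin{equation}\label{decay}
|\bu-\bU|+|\Pi|\ \text{ belongs to }L^2\ \text{ or is }O(|x'|^{-\beta})\text{ for some }\beta>\tfrac12 .
\end{equation}

Our basic rigidity theorem reads as follows.

\begin{thm}\label{thm1}
Let $(\rho,\bu,\Pi)$ solve \eqref{Euler} and satisfy \eqref{conv} and \eqref{decay}. Suppose that $z_0\in\mcI$ and
\[
\frac{d}{dz}|\bU|^2(z_0)\neq0 .
\]
Then the plane $\{z=z_0\}$ is contained in $\Omega$, and $\bu=\bU(z_0)$, $\Pi=0$ on it.
\end{thm}

We now turn to water waves. Let $0<d<\infty$, $g>0$ and $\sigma\ge0$, where $\sigma$ is the coefficient of surface tension. Let $\eta\in C^2(\R^2)$ with $\eta>-d$, and put $\Omega=\{-d<z<\eta(x')\}$. In the frame moving with the wave, $(\bu,p)\in C^1(\bar\Omega)$ solves \eqref{Euler} with $\rho=1$ and $\Pi=p+gz$, and
\begin{equation}\label{dynamic}
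p=-\sigma\Div\bm\quad\text{on }z=\eta(x'),\qquad \bm=\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}} .
\end{equation}
Let $\bU\in C^1([-d,0])$ be a current, extended in any way to a horizontal field in $C^1(\R)$. We call the solution a \emph{fully localized wave} on $\bU$ if, uniformly in $z$,
\begin{equation}\label{local}
|\eta|+|\nabla\eta|+|\nabla^2\eta|+|\bu-\bU|+|\nabla(\bu-\bU)|\to0\quad\text{as }|x'|\to\infty,
\end{equation}
and the energy of the disturbance is finite:
\begin{equation}\label{energy}
\int_\Omega|\bu-\bU|^2\,dx+\int_{\R^2}\bigl(g\eta^2+\sigma|\nabla\eta|^2\bigr)\,dx'<\infty .
\end{equation}
Both conditions hold, for instance, if $\eta\in H^{s+1/2}(\R^2)$ and $\bu-\bU\in H^s(\Omega)$ with $s>5/2$.

\begin{thm}\label{thm2}
Assume that $|\bU|$ is not constant on $[-d,0]$, and that
\begin{equation}\label{H}
\text{$\bU$ is a nonzero constant vector on every interval where $|\bU|$ is constant.}
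\end{equation}
Then every fully localized wave on $\bU$ is trivial, that is, $\eta=0$, $\bu=\bU$ and $p=-gz$. In particular, this is so in each of the following cases.
\begin{enumerate}
\item[(i)] $\bU=V(z)\be_1-\bc$, where $V\in C^1([-d,0])$ is not constant, $\bc$ is any horizontal wave velocity, and there is no interval on which $V\be_1\equiv\bc$.
\item[(ii)] $\bU$ is real analytic and $|\bU|$ is not constant.
\end{enumerate}
\end{thm}

The wave may be large and may propagate obliquely. Critical levels, stagnation points and closed streamlines are not excluded in advance.

\begin{rmk}
The assumption that $|\bU|$ is not constant cannot be removed, since the waves of \cite{GS,BGSW,BGW,GW2} travel on currents of constant speed. Theorem \ref{thm2} explains why only such currents occur in the existence theory. The word ``nonzero'' in \eqref{H} is also needed, since a flow from \cite{Gavrilov} can be inserted into any layer where $\bU=0$. The line solitary waves of \cite{Hur,GW1,Wheeler} show that decay across the current is essential.
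\end{rmk}

\begin{rmk}
Theorem \ref{thm1} needs no dynamic boundary condition, and for a gas it needs no bound on the Mach number. With $\Omega=\R^3$, it shows that the Couette flow $(z,0,0)$ has no nontrivial steady perturbation satisfying \eqref{conv} and \eqref{decay}. The same holds for the Harris sheet $(\tanh z,0,0)$ among magnetostatic equilibria, since these obey the same equations.
\end{rmk}

\begin{rmk}
We do not decide which currents of constant speed carry fully localized waves. Theorem \ref{thm2} also leaves out currents containing a layer in which the speed is constant while the direction turns. Nor do we exclude waves that leave a wake of vorticity, for which \eqref{conv} fails.
\end{rmk}

The mechanism has classical relatives. In the approximation of weak shear, Hawthorne \cite{Hawthorne} and Lighthill \cite{Lighthill} computed the streamwise vorticity produced by a disturbance, and Lighthill expressed it through the drift of fluid particles. Darwin \cite{Darwin} related the total drift in a potential flow to the added mass, hence to the kinetic energy. Arnold \cite{Arnold} exploited the commutation of velocity and vorticity on Bernoulli surfaces. The constancy of the period of closed streamlines on such surfaces underlies \cite{Lortz,SVW}, and the closest earlier result is the perturbative obstruction in \cite{SVWW}. What we add is an exact identity for the nonnegative quantity $\int|\bu-\bU|^2dt$ along a streamline, with $\bU$ taken at the limiting height of that streamline, and an argument which carries its vanishing from infinity through the whole fluid.

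Section \ref{secprelim} records the transport formulation and proves the identity. Theorem \ref{thm1} is proved in Section \ref{secsheared}, and Theorem \ref{thm2} in Section \ref{secwaves}. Two appendices treat streamlines near the boundary and the decay of the pressure.

\section{Preliminaries}\label{secprelim}

In this section we first state the transport laws for $C^1$ solutions. We then use them to compare neighboring streamlines. Put
\[
\omega=\curl\bu,\qquad \bw=\frac{\omega}{\rho},\qquad B=\frac12|\bu|^2+\Pi,\qquad b(z)=\frac12|\bU(z)|^2,
\]
and let $\Phi_t$ be the local flow of $\bu$ in $\Omega$. The next proposition is the integrated form of the transport equations in \cite[Section 2]{CX}. It is classical, and we include a proof because $\bw$ is only continuous here.

\begin{prop}\label{transport}
Every $C^1$ solution of \eqref{Euler} satisfies
\begin{equation}\label{Lamb}
\bu\times\omega=\nabla B .
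\end{equation}
Wherever $\Phi_t$ is defined,
\begin{gather}
B\circ\Phi_t=B,\qquad (\rho\circ\Phi_t)\det D\Phi_t=\rho,\label{mass}\\
\bu\circ\Phi_t=D\Phi_t\,\bu,\qquad \bw\circ\Phi_t=D\Phi_t\,\bw .\label{Cauchy}
\end{gather}
\end{prop}

\begin{pf}
Equation \eqref{Lamb} is a rewriting of the momentum equation, and it gives $\bu\cdot\nabla B=0$. The second formula in \eqref{mass} follows from $\Div(\rho\bu)=0$. The first formula in \eqref{Cauchy} holds for any autonomous flow.

For the last formula, note that $\partial_tD\Phi_t=(D\bu\circ\Phi_t)D\Phi_t$. Together with the momentum equation, this yields
\[
\partial_t\bigl[(D\Phi_t)^T(\bu\circ\Phi_t)\bigr]=\nabla\Bigl[\Bigl(\frac12|\bu|^2-\Pi\Bigr)\circ\Phi_t\Bigr].
\]
Thus $\Phi_t^*\alpha-\alpha$ is exact, where $\alpha=\bu\cdot dx$. Applying the Stokes theorem to small flat discs and to their $C^1$ images, we get $\Phi_t^*d\alpha=d\alpha$. Now $d\alpha$ is the contraction of the volume form $\rho\,dx$ with $\bw$, and this volume form is invariant by \eqref{mass}. Hence $\bw$ is invariant as well.
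\end{pf}

The following identity is the main tool of the paper.

\begin{lem}\label{identity}
Let $\gamma:[-s_0,s_0]\to\Omega$ be a $C^1$ curve with $\gamma'=\bw(\gamma)$. Suppose that $X(t,s)=\Phi_t(\gamma(s))$ is defined for $|t|\le T$ and $|s|\le s_0$. Then $B\circ X$ is constant, $\partial_sX=\bw(X)$, and for every constant vector $\ba$,
\begin{equation}\label{key}
\begin{aligned}
&\int_{-T}^T|\bu(X(t,s))-\ba|^2\,dt-\int_{-T}^T|\bu(X(t,0))-\ba|^2\,dt\\
&\qquad\qquad=\int_0^s\Bigl[\bigl((\bu-2\ba)\cdot\bw\bigr)(X(t,r))\Bigr]_{t=-T}^{t=T}\,dr .
\end{aligned}
\end{equation}
\end{lem}

\begin{pf}
By \eqref{Lamb}, $B$ is constant along $\gamma$. By \eqref{mass}, it is then constant on the image of $X$. Formula \eqref{Cauchy} gives $\partial_sX=\bw(X)$.

Write $\bv=\bu(X)=\partial_tX$. Then $\partial_t\bv=-\nabla\Pi(X)$ and $\partial_t\partial_sX=\partial_s\bv$, and these functions are continuous. Since $\Pi=B-\frac12|\bu|^2$,
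\begin{align*}
\partial_t\bigl((\bv-2\ba)\cdot\partial_sX\bigr)
&=-\partial_s\Pi(X)+(\bv-2\ba)\cdot\partial_s\bv\\
&=\partial_s\bigl(|\bv|^2-2\ba\cdot\bv-B(X)\bigr)=\partial_s|\bv-\ba|^2 .
\end{align*}
Integration in $t$ and $s$ gives \eqref{key}.
\end{pf}

Let $k\in\mcI$ with $\bU(k)\ne0$. By a \emph{line at height $k$} we mean a straight line $\{P+t\bU(k):t\in\R\}$ in the plane $\{z=k\}$. It is \emph{undisturbed} if it is contained in $\Omega$ and $\bu=\bU(k)$ on it. An undisturbed line is a streamline, so $B$ is constant on it. Letting $t\to\infty$ in \eqref{conv}, we find
\begin{equation}\label{online}
B=b(k)\quad\text{and}\quad\Pi=0\quad\text{on every undisturbed line at height }k .
\end{equation}

\begin{lem}\label{limit}
(1) If an integral curve of $\bu$ in $\bar\Omega$ meets $\Omega$, then it is contained in $\Omega$.

(2) Assume \eqref{conv}. Let $P_n\to P$, where $P_n$ has height $k_n\in\mcI$, $P$ has height $k\in\mcI$, and $\bU(k)\neq0$. If the lines $P_n+\R\,\bU(k_n)$ are undisturbed, then so is $P+\R\,\bU(k)$.
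\end{lem}

Lemma \ref{limit} is proved in Appendix \ref{appstream}.

\section{Three Dimensional Flows at a Sheared Level}\label{secsheared}

In this section we prove Theorem \ref{thm1}. The hypothesis is $b'(z_0)\ne0$, and it implies $\bU(z_0)\ne0$. After a rotation about the vertical axis, $\bU(z_0)=q\be_1$ with $q>0$.

We first describe the Bernoulli surfaces far from the origin. Choose $\delta>0$ and $c_0>0$ such that $K=[z_0-2\delta,z_0+2\delta]\subset\mcI$ and
\[
|b'|\ge2c_0,\qquad U_1\ge\frac{3q}4,\qquad|U_2|\le\frac q8\quad\text{on }K .
\]
The third component of $\bU\times\curl\bU$ is $b'$. Hence \eqref{conv} and \eqref{Lamb} show that $B-b\to0$ and $\partial_zB-b'\to0$ as $|x'|\to\infty$, uniformly for $z\in K$. Fix $R_0\geq R(K)$ so large that on
\[
\mcE=\{|x'|\ge R_0\}\times K\subset\Omega
\]
we have
\begin{equation}\label{far}
|B-b|\le c_0\delta,\qquad|\partial_zB-b'|\le c_0,\qquad u_1\ge\frac q2,\qquad|u_2|\le\frac q4 .
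\end{equation}
On $\mcE$ the velocity is bounded, and $\rho$ lies between two positive constants.

Let $|k-z_0|\le\delta$. For $|x'|\ge R_0$, the function $B(x',\cdot)$ is strictly monotone on $K$, and $B(x',\cdot)-b(k)$ has opposite signs at $k-\delta$ and $k+\delta$. Therefore
\[
\Sigma_k=\{x\in\mcE:B(x)=b(k)\}
\]
is the graph of a $C^1$ function $z=Z_k(x')$. On $\Sigma_k$,
\[
2c_0|Z_k-k|\le|b(Z_k)-b(k)|=|b-B|\le\min\bigl\{c_0\delta,\ C(|\bu-\bU|+|\Pi|)\bigr\}.
\]
In particular, $\Sigma_k$ stays away from the top and the bottom of $\mcE$, and
\begin{equation}\label{onSigma}
|\bu-\bU(k)|\le C\bigl(|\bu-\bU|+|\Pi|\bigr)\quad\text{on }\Sigma_k ,
\end{equation}
with $C$ independent of $k$. Moreover, as $|x'|\to\infty$ on $\Sigma_k$,
\begin{equation}\label{ends}
Z_k\to k,\qquad\bu\to\bU(k),\qquad\bw\to\frac{(\curl\bU)(k)}{\bar\rho(k)} .
\end{equation}

Since $B$ is transported, a streamline through a point of $\Sigma_k$ remains on $\Sigma_k$ as long as $|x'|\ge R_0$. Put $\Sigma_k^\pm=\Sigma_k\cap\{\pm x_1>R_0\}$. By \eqref{far}, a streamline which meets $\Sigma_k^+$ stays there for all later times, and $x_1$ increases at a rate of at least $q/2$. The same holds for $\Sigma_k^-$ in backward time.

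We call a streamline a \emph{$k$-crossing} if it passes through a point of $\Sigma_k^-$ and, later, through a point of $\Sigma_k^+$. A $k$-crossing is defined for all $t\in\R$. Its \emph{energy} is
\[
I=\int_{-\infty}^{\infty}|\bu-\bU(k)|^2\,dt\in[0,\infty],
\]
where the integral is taken along the streamline. If $I=0$, then the streamline is a horizontal line with velocity $\bU(k)$, and its height is $k$ by \eqref{ends}. Conversely, \eqref{online} shows that an undisturbed line at height $k$ is a $k$-crossing. Thus
\begin{equation}\label{zero}
\text{the $k$-crossings with $I=0$ are the undisturbed lines at height $k$.}
\end{equation}

\begin{prop}\label{constant}
Let $P$ be a point on a $k$-crossing. Then $\nabla B(P)\ne0$. Every point of the surface $\{B=b(k)\}$ which is close enough to $P$ lies on a $k$-crossing with the same energy.
\end{prop}

\begin{pf}
On $\Sigma_k$ we have $\bu\times\omega=\nabla B\ne0$, so $\bu$ and $\bw$ are linearly independent there. By \eqref{Cauchy}, they are linearly independent along the whole crossing. Hence $\nabla B(P)\ne0$, and $\{B=b(k)\}$ is a $C^1$ surface near $P$.

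Peano's theorem gives a curve $\gamma$ with $\gamma'=\bw(\gamma)$ and $\gamma(0)=P$. Let $X(t,s)=\Phi_t(\gamma(s))$, and choose $T_0$ with $X(\pm T_0,0)\in\Sigma_k^\pm$. These two points are interior to $\mcE$. By continuous dependence there is $s_0>0$ such that, for $|s|\le s_0$, the map $X(t,s)$ is defined for $|t|\le T_0$ and
\[
X(\pm T_0,s)\in\mcE\cap\{\pm x_1>R_0\}.
\]
Since $B\circ X=b(k)$, these points lie on $\Sigma_k^\pm$. So each curve $X(\cdot,s)$ is a $k$-crossing, and $X(\pm T,s)$ tends to infinity on $\Sigma_k$ as $T\to\infty$, uniformly for $|s|\le s_0$.

Apply Lemma \ref{identity} with $\ba=\bU(k)$. By \eqref{ends}, the function $(\bu-2\ba)\cdot\bw$ has the same limit at the two ends. Therefore the right side of \eqref{key} tends to zero as $T\to\infty$. It follows that the energies of $X(\cdot,s)$ and $X(\cdot,0)$ are both infinite, or both finite and equal.

Finally, $X$ is a $C^1$ map into the surface $\{B=b(k)\}$, and its partial derivatives at $(0,0)$ are the independent vectors $\bu(P)$ and $\bw(P)$. Hence its image contains a neighborhood of $P$ in that surface.
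\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}]

Step 1: Streamlines which pass far to the side. For $y\ge3R_0$ and $|k-z_0|\le\delta$, let $\Gamma_{y,k}$ be the streamline which is at $(0,y,Z_k(0,y))$ when $t=0$. As long as $|x'|\ge R_0$ on it, \eqref{far} gives $|x_2-y|\le|x_1|/2$ and $|x_1|\ge q|t|/2$. Consequently
\begin{equation}\label{cone}
\sqrt2\,|x'|\ge|x_1|+|x_2|\ge y+\frac{|x_1|}2\ge y+\frac{q|t|}4 .
\end{equation}
Since $y\ge3R_0$, the streamline never reaches $|x'|=R_0$. It is therefore a $k$-crossing which lies entirely on $\Sigma_k$. By Proposition \ref{constant}, its energy is a locally constant function of $y\in[3R_0,\infty)$. So the energy depends only on $k$, and we denote it by $I(k)$.

Step 2: The energy $I(k)$ vanishes for almost every $k$. If the second alternative in \eqref{decay} holds, then \eqref{onSigma} and \eqref{cone} give
\[
I(k)\le C\int_{-\infty}^\infty(y+|t|)^{-2\beta}\,dt\le Cy^{1-2\beta}.
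\]
Letting $y\to\infty$, we obtain $I(k)=0$.

Suppose now that the first alternative holds. The map
\[
\Psi(t,y,k)=\Phi_t\bigl(0,y,Z_k(0,y)\bigr),\qquad t\in\R,\quad y\geq3R_0,\quad|k-z_0|\leq\delta,
\]
takes values in $\mcE$. It is injective, because $x_1$ increases strictly along each $\Gamma_{y,k}$ and $b$ is strictly monotone. By \eqref{mass} and \eqref{Cauchy},
\[
\rho(\Psi)\,|\det D\Psi|=\rho u_1\,|\partial_kZ_k|=\rho u_1\frac{|b'(k)|}{|\partial_zB|},
\]
where $\rho u_1$ and $\partial_zB$ are evaluated at $\Psi(0,y,k)$. So $|\det D\Psi|$ has a positive lower bound. Using \eqref{onSigma}, we get
\[
\int_{3R_0}^\infty\int_{z_0-\delta}^{z_0+\delta}I(k)\,dk\,dy\le C\int_{\mcE}\bigl(|\bu-\bU|+|\Pi|\bigr)^2\,dx<\infty .
\]
The inner integral does not depend on $y$, so it is zero.

Step 3: Continuation across the plane. Fix $k$ with $I(k)=0$. Since $U_1(k)>0$, the lines at height $k$ are exactly
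\[
\ell_y=(0,y,k)+\R\,\bU(k),\qquad y\in\R .
\]
Let $Y$ be the set of those $y$ for which $\ell_y$ is undisturbed. It is nonempty by \eqref{zero}, and it is closed by Lemma \ref{limit}(2).

We claim that $Y$ is open. Let $y\in Y$ and $P=(0,y,k)$. By Proposition \ref{constant} and \eqref{zero}, a neighborhood of $P$ in the surface $\{B=b(k)\}$ consists of points on undisturbed lines at height $k$. This neighborhood is a two dimensional $C^1$ surface contained in the plane $\{z=k\}$. It therefore contains a neighborhood of $P$ in that plane, which proves the claim. Hence $Y=\R$.

By Step 2, there is a sequence of such heights $k$ converging to $z_0$. Lemma \ref{limit}(2) then shows that every line at height $z_0$ is undisturbed. Together with \eqref{online}, this proves the theorem.
\end{pf}

\section{Fully Localized Water Waves}\label{secwaves}

In this section we prove Theorem \ref{thm2}. Let $(\eta,\bu,p)$ be a fully localized wave. By \eqref{local}, the functions $\bu$, $\nabla\eta$ and $\nabla^2\eta$ are bounded, and $\inf(d+\eta)>0$. By Lemma \ref{limit}(1), the flow $\Phi_t$ maps $\Omega$ to itself for all $t\in\R$.

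Conditions \eqref{local} and \eqref{energy} do not mention the pressure. The information needed for Theorem \ref{thm1} is supplied by the next lemma, which is proved in Appendix \ref{apppressure}.

\begin{lem}\label{pressure}
The function $\Pi=p+gz$ tends to zero as $|x'|\to\infty$, uniformly in $z$, and $\Pi\in L^2(\Omega)$.
\end{lem}

\begin{pf}[Proof of Theorem \ref{thm2}]
We show that the flow is undisturbed at the sheared levels, then in the uniform layers between them, and finally that the surface is flat.

Step 1: The sheared levels. By Lemma \ref{pressure}, Theorem \ref{thm1} applies with $\mcI=(-d,0)$. Let $\mathcal Z$ be the closure of $\{b'\ne0\}$ in $(-d,0)$. It is nonempty because $|\bU|$ is not constant. Theorem \ref{thm1} and continuity show that, for every $k\in\mathcal Z$,
\begin{equation}\label{plane}
\{z=k\}\subset\bar\Omega,\qquad\bu=\bU(k)\ \text{ and }\ \Pi=0\quad\text{on }\{z=k\}.
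\end{equation}

Step 2: The uniform layers. Let $(z_1,z_2)$ be a component of $(-d,0)\setminus\mathcal Z$. By \eqref{H}, $\bU$ equals a constant vector $\bU_0\ne0$ on $[z_1,z_2]$. After a rotation, $\bU_0=q\be_1$ with $q>0$.

At least one of $z_1$, $z_2$ lies in $(-d,0)$. Any such endpoint is a limit of heights where $b'\ne0$. By Theorem \ref{thm1} and Lemma \ref{limit}(2), the horizontal plane through it consists of undisturbed lines. This plane is contained in $\Omega$, and no streamline crosses it. Define
\[
L=\Omega\cap\{z_1<z<z_2\}\quad\text{if }z_2<0,\qquad L=\Omega\cap\{z>z_1\}\quad\text{if }z_2=0 .
\]
Then $L$ is invariant under $\Phi_t$. Since $\bU'=0$ on $[z_1,z_2]$ and $\eta\to0$, it follows from \eqref{local} and Lemma \ref{pressure} that
\begin{equation}\label{layer}
\bu\to\bU_0,\qquad\omega\to0,\qquad B\to\frac{q^2}2\quad\text{uniformly as }|x'|\to\infty\text{ in }L .
\end{equation}
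Take $R_1$ so large that $u_1\ge q/2$ in the connected open set $L^-=L\cap\{x_1<-R_1\}$. Let
\[
\mathcal O=\bigcup_{t\ge0}\Phi_t(L^-)\subset L .
\]
This set is open and connected, and $\bu\ne0$ on it. The streamline through any of its points satisfies $x_1\to-\infty$ as $t\to-\infty$.

We now argue as in \cite[Section 3]{CX}, with the entrance at infinity. By \eqref{mass} and \eqref{layer}, $B=q^2/2$ in $\mathcal O$. Then \eqref{Lamb} gives $\omega=\lambda\bu$ in $\mathcal O$ for a scalar function $\lambda$. By \eqref{Cauchy}, $\lambda$ is constant along streamlines, and \eqref{layer} forces $\lambda=0$. So $\bu-\bU_0$ is divergence free and curl free in $\mathcal O$, and in particular it is real analytic there.

The boundary of $L^-$ contains a horizontal half plane on which $\bu-\bU_0=0$. Extend $\bu-\bU_0$ by zero across a small piece of this half plane. The extension is divergence free and curl free in the sense of distributions, hence harmonic, and it vanishes on an open set. Thus $\bu=\bU_0$ on a nonempty open subset of $\mathcal O$, and by analyticity on all of $\mathcal O$.

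Let $z_1<k<z_2$. Far upstream, every line at height $k$ lies in $L^-$. The forward streamline from such a point stays in $\mathcal O$, where $\bu=\bU_0$, so it follows the line. Hence the line is undisturbed. In view of \eqref{online}, we conclude that \eqref{plane} holds for every $k\in(-d,0)$.

Step 3: The surface is flat. Letting $k\to0$ in \eqref{plane}, we obtain
\[
\eta\ge0,\qquad u_3=\Pi=0\quad\text{on }\{z=0\}.
\]
It remains to exclude fluid above the level $z=0$. Write $\bu'=(u_1,u_2)$. Integrate the vertical momentum equation $\Div(u_3\bu)+\partial_z\Pi=0$ over $0<z<\eta(x')$. The kinematic condition $u_3=\bu'\cdot\nabla\eta$ on the surface and \eqref{dynamic} give
\begin{equation}\label{vertical}
g\eta-\sigma\Div\bm+\Div\mathbf F=0\quad\text{in }\R^2,\qquad\mathbf F=\int_0^\eta u_3\bu'\,dz .
\end{equation}
Clearly $|\mathbf F|\le C\eta$. Since $\eta\ge0$, Taylor's formula gives $|\nabla\eta|^2\le2\|\nabla^2\eta\|_{L^\infty}\eta$. Therefore
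\[
|\bm-\nabla\eta|\le\tfrac12|\nabla\eta|^3\le C\eta .
\]
For $\Lambda\ge1$ let $\chi=\exp\bigl(-\sqrt{1+|x'|^2}/\Lambda\bigr)$, so that $|\nabla\chi|+|\Delta\chi|\le C\chi/\Lambda$. Multiplying \eqref{vertical} by $\chi$ and integrating by parts, we find
\begin{align*}
g\int_{\R^2}\chi\eta\,dx'
&=\int_{\R^2}\Bigl(\nabla\chi\cdot\mathbf F+\sigma\eta\,\Delta\chi-\sigma\nabla\chi\cdot(\bm-\nabla\eta)\Bigr)\,dx'\\
&\le\frac C\Lambda\int_{\R^2}\chi\eta\,dx' ,
\end{align*}
with $C$ independent of $\Lambda$. Taking $\Lambda>C/g$ yields $\eta=0$. Thus $\Omega=\R^2\times(-d,0)$, and \eqref{plane} gives $\bu=\bU$ and $p=-gz$.

Step 4: The two special cases. In case (i), suppose that $|V\be_1-\bc|$ is constant on an interval. Then $V$ takes at most two values there, so it is constant there by continuity. This shows that $|\bU|$ is not constant on $[-d,0]$, and that \eqref{H} holds. In case (ii), the analytic function $|\bU|^2$ is constant on no interval, so \eqref{H} is vacuous.
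\end{pf}

\appendix

\section{Streamlines near the boundary}\label{appstream}

Here we prove Lemma \ref{limit}.

(1) Suppose that the curve $x(t)$ meets both $\Omega$ and $\partial\Omega$. Then there is a time $t_0$ with $x(t_0)\in\partial\Omega$ which is a limit of times at which $x(t)\in\Omega$. Near $x(t_0)$, write $\Omega=\{\psi>0\}$ with $\psi\in C^2$ and $\nabla\psi\ne0$. The function $\bu\cdot\nabla\psi$ is Lipschitz there and vanishes on $\partial\Omega$. Hence
\[
\Bigl|\frac d{dt}\psi(x(t))\Bigr|\le C\psi(x(t))
\]
for $t$ near $t_0$. By Gronwall's inequality, $\psi(x(t))=0$ for all $t$ near $t_0$. This contradicts the choice of $t_0$.

(2) For each $t$, the points $P_n+t\bU(k_n)\in\Omega$ converge to $P+t\bU(k)$. So the limit line is contained in $\bar\Omega$, and $\bu=\bU(k)$ on it by continuity. It is thus an integral curve of $\bu$ in $\bar\Omega$. Since $k\in\mcI$ and $\bU(k)\ne0$, its points belong to $\Omega$ when $|t|$ is large. By (1), the whole line is contained in $\Omega$. \hfill$\Box$

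\section{Decay of the pressure}\label{apppressure}

Here we prove Lemma \ref{pressure}. Since $\Div\bu=\Div\bU=0$ and $(\bU\cdot\nabla)\bU=0$,
\begin{equation}\label{gradPi}
\nabla\Pi=-\Div N,\qquad N=\bu\otimes\bu-\bU\otimes\bU .
\end{equation}
By \eqref{energy}, $N\in L^2(\Omega)$. By \eqref{local}, $\nabla\Pi\to0$ uniformly as $|x'|\to\infty$. On the surface, $\Pi=g\eta-\sigma\Div\bm\to0$. The depth is bounded, so $\Pi\to0$ uniformly.

We next show that the depth integral
\[
P(x')=\int_{-d}^{\eta(x')}\Pi\,dz
\]
belongs to $L^2(\R^2)$. Integrate the horizontal momentum equations over the depth and use the kinematic conditions. With $i,j\in\{1,2\}$ and summation over $j$, this gives
\[
\partial_j\int_{-d}^\eta u_iu_j\,dz+\partial_iP=(g\eta-\sigma\Div\bm)\,\partial_i\eta .
\]
Since $(\Div\bm)\,\partial_i\eta=\partial_j(m_j\partial_i\eta)-\partial_i\sqrt{1+|\nabla\eta|^2}$, we obtain $\partial_iP=\partial_jT_{ij}$, where
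\begin{align*}
T_{ij}={}&\int_{-d}^0U_iU_j\,dz-\int_{-d}^\eta u_iu_j\,dz-\sigma m_j\partial_i\eta\\
&+\Bigl(\frac g2\eta^2+\sigma\bigl(\sqrt{1+|\nabla\eta|^2}-1\bigr)\Bigr)\delta_{ij}.
\end{align*}
We have $|T|\le C\bigl(|\eta|+\sigma|\nabla\eta|+\int_{-d}^\eta|\bu-\bU|\,dz\bigr)$, so $T\in L^2(\R^2)$ by \eqref{energy}. Define $P_0\in L^2(\R^2)$ by its Fourier transform
\[
\widehat{P_0}(\xi)=\sum_{i,j}\frac{\xi_i\xi_j}{|\xi|^2}\,\widehat{T_{ij}}(\xi).
\]
Then $P-P_0$ is harmonic. Its averages over discs with a fixed center tend to zero as the radius grows, because $P\to0$ at infinity and $P_0\in L^2$. Hence $P=P_0\in L^2(\R^2)$.

To recover $\Pi$ from $P$, we use Bogovski\u{\i}'s lemma \cite[Lemma III.3.1]{Galdi}. It states that if a bounded domain $Q$ is star-shaped with respect to every point of a ball, then each $f\in L^2(Q)$ with mean zero can be written as $f=\Div\bv$, with $\bv\in H_0^1(Q)$ and $\|\nabla\bv\|_{L^2}\le C\|f\|_{L^2}$. The constant depends only on the ratio of the diameter of $Q$ to the radius of the ball.

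Divide $\R^2$ into squares $S_n$ of side $l$, and put $Q_n=\Omega\cap(S_n\times\R)$. Since $\nabla\eta$ is bounded and $\inf(d+\eta)>0$, we can fix $l$ so small that each $Q_n$ is star-shaped with respect to a ball of radius $l/4$ near its bottom. Let $\Pi_n$ be the mean of $\Pi$ over $Q_n$, and apply the lemma to $f=\Pi-\Pi_n$. By \eqref{gradPi},
\[
\|f\|_{L^2(Q_n)}^2=\int_{Q_n}\Pi\Div\bv\,dx=-\int_{Q_n}N:\nabla\bv\,dx\le C\|N\|_{L^2(Q_n)}\|f\|_{L^2(Q_n)} .
\]
Also $|Q_n|\,\Pi_n=\int_{S_n}P\,dx'$, and $|Q_n|$ lies between two positive constants. Therefore
\[
\|\Pi\|_{L^2(Q_n)}^2\le C\Bigl(\|N\|_{L^2(Q_n)}^2+\|P\|_{L^2(S_n)}^2\Bigr),
\]
with $C$ independent of $n$. Summing over $n$ gives $\Pi\in L^2(\Omega)$. \hfill$\Box$

\end{document}
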